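\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\mm}{\mathfrak m}

\title[The renewal time for arbitrary continued fractions]{On the renewal time of denominators for continued fractions with an arbitrary choice of digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the renewal theorem for denominators for all expanding continued fraction algorithms over a lattice of rank one. The rule that selects the digits need only be measurable, and indifferent points are allowed. Every such algorithm has finitely many ergodic components, each with an absolutely continuous invariant measure. In dimension greater than one these measures are always finite.
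\end{abstract}

\maketitle

\section{Introduction}

Expand a random number in a continued fraction, and stop at the first convergent whose denominator exceeds $R$. Sinai and Ulcigrai \cite{SU} showed for the regular continued fraction (RCF) that the digits around this \emph{renewal time}, together with the adjacent denominators divided by $R$, have a limiting distribution as $R\to\infty$. Ustinov \cite{Ust} computed it. Cellarosi \cite{Cel} obtained the analogous theorem for even partial quotients (ECF), the algorithm that renormalizes theta sums. Boca and Vandehey \cite{BV} found explicit laws for ECF, for odd partial quotients (OCF), and for Nakada's $\alpha$-expansions with $\alpha\geqslant 1/2$, and noted that an ergodic treatment of OCF was lacking. The same stopping time appears in the recent central limit theorems of Kim and Lee \cite{KL}.

Each of these renewal theorems relies on an exact description of the admissible digit strings or of the pairs of successive convergents. Even the ergodic theory of an algorithm usually needs special information. The planar natural extension of Nakada's maps was described by Kraaikamp, Schmidt, and Steiner \cite{KSS}, and was related to the geodesic flow by Arnoux and Schmidt \cite{AS}, who also gave a general construction for interval maps under a contraction hypothesis \cite{AS2}. Complex algorithms were treated by Ei, Nakada, and Natsui \cite{ENN} using a finite range property. Lukyanenko and Vandehey \cite{LV} introduced Iwasawa continued fractions, which include real, complex, quaternionic, and Heisenberg algorithms. They proved ergodicity, or finiteness of the number of ergodic components, for the discrete ones that are \emph{proper}, that is, uniformly expanding. The improper case, to which ECF belongs, was left open.

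Here we show that no description of the digit strings and no uniform expansion is required. Strict expansion at each point and discreteness of the group suffice.

To be precise, let $\HH$ be a rank one symmetric space of noncompact type, and $\Gamma$ a lattice in its isometry group with a cusp at $\infty$. Then $\NN=\partial\HH\setminus\{\infty\}$ is a Euclidean space or a group of Heisenberg type. It carries the Euclidean or Cygan metric $d$, and a ball of radius $r$ has Lebesgue measure proportional to $r^\kappa$. An isometry $\gamma$ with $\gamma\infty\neq\infty$ has conformal derivative
\[
|\gamma'(x)|=\big(q(\gamma)\,d(x,\gamma^{-1}\infty)\big)^{-2}
\]
for some $q(\gamma)>0$. In the basic example $\NN=\R$, $\kappa=1$, $\Gamma=\operatorname{PGL}_2(\Z)$, and $q(\gamma)$ is the absolute value of the lower left entry.

By an \emph{algorithm} we mean a bounded Borel set $X\subset\NN$ of positive measure, containing no cusp, together with a Borel map $g:X\to\Gamma$ such that
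\begin{equation}\label{1.1}
Tx:=g(x)x\in X,\qquad \tau(x):=\log|g(x)'(x)|>0,\qquad q(g(x))\leqslant\Lambda
\end{equation}
for all $x\in X$ and some constant $\Lambda$. The last condition holds with $\Lambda=1$ when each step is an inversion in the unit sphere followed by an isometry of $\NN$. After a null set is removed, the examples include Nakada's expansions for all $\alpha\in[0,1]$, Rosen's continued fractions, and the flipped expansions $T_D$ of \cite{DHKM} for every Borel set $D$. They also include all Iwasawa continued fractions whose modular group lies in a lattice, proper or not.

Put $\gamma_0=\mathrm{id}$ and
\begin{gather*}
x_n=T^nx,\qquad \gamma_n=g(x_{n-1})\cdots g(x_0),\\
c_n=\gamma_n^{-1}\infty,\qquad Q_n=q(\gamma_n),\qquad y_n=\gamma_n\infty .
\end{gather*}
The $g(x_n)$ are the digits, the $c_n$ are the convergents, and the $Q_n$, $n\geqslant1$, are their denominators. In the usual RCF notation, $c_n=p_{n-1}/q_{n-1}$, $Q_n=q_{n-1}$, and $y_n=-q_n/q_{n-1}$. We shall also use
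\[
\TT(x,y)=\big(g(x)x,g(x)y\big),\qquad d\nu=\frac{dx\,dy}{d(x,y)^{2\kappa}},
\]
and the volume $V$ of the unit tangent bundle of $\Gamma\backslash\HH$, normalized as in Section 2. For $\operatorname{PGL}_2(\Z)$ one has $V=\zeta(2)$.

\begin{thm}\label{Thm1}
For every algorithm there are a finite partition $X_1,\ldots,X_h$ of almost all of $X$, Borel sets $\Omega_i\subset X_i\times\NN$, and positive integers $k_i$ with the following properties.
\begin{enumerate}
\item[(i)] $\TT$ is a $\nu$-preserving bijection of $\Omega_i$, and $\int_{\Omega_i}\tau\,d\nu=k_iV$. The special flow over $\Omega_i$ with roof $\tau$ is mixing, and is a $k_i$-to-one extension of the geodesic flow.
\item[(ii)] For almost every $(x,y)$ with $x\in X_i$ and $d(x,y)\geqslant1$, one has $\TT^n(x,y)\in\Omega_i$ for all large $n$.
\item[(iii)] The $X_i$ are the ergodic components of $T$ with respect to Lebesgue measure. The projection $\mu_i$ of $\nu|_{\Omega_i}$ to $X$ is a $\sigma$-finite, absolutely continuous, conservative, and ergodic invariant measure, with natural extension $(\Omega_i,\nu,\TT)$.
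\item[(iv)] If $\NN\neq\R$, then $\mu_i$ is finite, and for almost every $x\in X_i$
\[
\lim_{n\to\infty}\frac{\log Q_n}{n}=\frac{k_iV}{2\mu_i(X)} .
\]
\end{enumerate}
\end{thm}

Thus the infinite invariant measure of ECF is a purely one-dimensional phenomenon.

Let $\Omega=\bigcup_i\Omega_i$. For $w=(x,y)\in\Omega$ define
\[
\tau^*(w)=-\log|g(x)'(y)|,\qquad \rho(w)=\inf_{j\geqslant1}\sum_{\ell=1}^j\tau^*(\TT^{-\ell}w).
\]
The infimum takes into account that denominators may decrease, as they do for OCF. The renewal time is $n_R=\min\{n\geqslant1:Q_n>R\}$.

\begin{thm}\label{Thm2}
Let $x\in X$ be distributed according to an absolutely continuous probability measure $P$, and fix $K\geqslant0$. As $R\to\infty$,
\begin{equation}\label{1.2}
\Big((x_{n_R+j},y_{n_R+j})_{|j|\leqslant K},\ 2\log\frac{Q_{n_R}}{R}\Big)\longrightarrow
\Big((\TT^jw)_{|j|\leqslant K},\ \sigma\Big)
\end{equation}
in distribution, where $(w,\sigma)$ has the law
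\begin{equation}\label{1.3}
\sum_{i=1}^h\frac{P(X_i)}{k_iV}\,\mathbf 1_{\Omega_i}(w)\,\mathbf 1_{\{0<\sigma\leqslant\rho(w)\}}\,d\nu(w)\,d\sigma .
\end{equation}
Expectations converge for all bounded test functions that are Borel in the $x$-variables and continuous in the others. In particular the digits $g(x_{n_R+j})$ may be adjoined to \eqref{1.2}.
\end{thm}

These results are qualitative. They give no error term of the kind obtained in \cite{BV}, and they do not determine $\Omega$ or $k_i$ in closed form.

The main step is Proposition \ref{Prop3}, which shows that the expansion can remain weak for a long time only near finitely many cusps, and bounds the resulting distortion. It follows that along a given geodesic the algorithm has only finitely many possible states at each time. Starting it in the remote past, as in the method of Propp and Wilson \cite{PW}, then produces $\Omega$. A related finiteness, of the classes of tails in a group orbit, was studied by Panti \cite{Pan} for slow algorithms on the line. The use of a mixing special flow to prove a renewal theorem is due to Sinai and Ulcigrai.

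\section{Basic properties of cusps and convergents}

We use the following standard facts; see \cite{CDKR} for the boundary and \cite{GR} for the cusps. The function $d(x,y)^4$ is a polynomial in exponential coordinates. An isometry $\gamma$ has Jacobian $|\gamma'|^\kappa$ on $\NN$, and
\begin{equation}\label{2.1}
d(\gamma x,\gamma y)^2=|\gamma'(x)|\,|\gamma'(y)|\,d(x,y)^2,\qquad
d(\gamma x,\gamma\infty)=\frac{|\gamma'(x)|^{1/2}}{q(\gamma)} .
\end{equation}
The stabilizer $\Gamma_\infty$ acts on $\NN$ isometrically, properly, and cocompactly. In particular \eqref{1.1} gives $g(x)\notin\Gamma_\infty$.

Unit tangent vectors not pointing to $\infty$ have Hopf coordinates $(x,y,s)$, with $x\in\NN$, $y\in\partial\HH\setminus\{x\}$, and $s\in\R$. The action of isometries and the geodesic flow are given by
\[
\gamma(x,y,s)=\big(\gamma x,\gamma y,s+\log|\gamma'(x)|\big),\qquad G_t(x,y,s)=(x,y,s-t),
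\]
and both preserve $d\mm=d\nu\,ds$. The action of $\Gamma$ is proper and almost everywhere free. Let $\pi$ be the projection to $M=\Gamma\backslash T^1\HH$. The quotient measure satisfies
\begin{equation}\label{2.2}
\mm(E)=\int_M\#\big(E\cap\pi^{-1}z\big)\,dz .
\end{equation}
Its total mass is $V<\infty$, and $G_t$ is mixing on $M$ \cite{Moo}.

The cusps are the parabolic fixed points of $\Gamma$. Choose a $\Gamma$-equivariant family of horoballs at the cusps, and let $2\log\lambda(b,b')$ be the signed distance between the horoballs at $b\neq b'$. Then $\lambda$ is $\Gamma$-invariant, and $\lambda\geqslant\lambda_0>0$, because the horoballs become disjoint after a uniform shrinking. We normalize the horoball at $\infty$ so that $\lambda(\gamma^{-1}\infty,\infty)=q(\gamma)$. The \emph{size} of a cusp $b\in\NN$ is $\delta(b)=\lambda(b,\infty)^{-2}\leqslant\lambda_0^{-2}$, and
\[
d(b,b')=\lambda(b,b')\sqrt{\delta(b)\delta(b')},\qquad \delta(\gamma b)=|\gamma'(b)|\,\delta(b).
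\]
Hence a bounded set contains only finitely many cusps whose size exceeds a given positive number.

It is convenient to look at the boundary from a point $x\in\NN$ which is not a cusp. Set
\begin{gather*}
d_x(y,y')=\frac{d(y,y')}{d(x,y)\,d(x,y')},\qquad d_x(y,\infty)=\frac1{d(x,y)},\\
D_x(b)=\frac{\delta(b)}{d(x,b)^2},\qquad D_x(\infty)=1 .
\end{gather*}
The inversion at $x$ identifies $(\partial\HH\setminus\{x\},d_x)$ with $(\NN,d)$, so $d_x$ is a proper metric. For $\gamma\in\Gamma$ and distinct cusps $b,b'$, the formulas above yield
\begin{equation}\label{2.3}
d_{\gamma x}(\gamma y,\gamma y')=\frac{d_x(y,y')}{|\gamma'(x)|},\qquad D_{\gamma x}(\gamma b)=\frac{D_x(b)}{|\gamma'(x)|},
\end{equation}
\begin{equation}\label{2.4}
d_x(b,b')=\lambda(b,b')\sqrt{D_x(b)D_x(b')} .
\end{equation}
The triangle inequality for $d$ also gives, for $y\in\NN$,
\begin{equation}\label{2.5}
d(y,y')\leqslant2\,d_x(y,y')\,d(x,y)^2\quad\mbox{\rm if}\quad d_x(y,y')\,d(x,y)\leqslant1/2 .
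\end{equation}

\begin{lem}\label{Lemma1}
Let $y\neq x$ and $c,C>0$. Only finitely many cusps $b$ satisfy
\[
D_x(b)\geqslant c,\qquad d_x(b,y)\leqslant C\sqrt{D_x(b)} .
\]
\end{lem}

\begin{proof}
If $b\neq b'$ are two such cusps and $D_x(b')\leqslant D_x(b)$, then \eqref{2.4} gives $\lambda_0\sqrt{D_x(b')}\leqslant2C$. With at most one exception they therefore lie in the $d_x$-ball of radius $2C^2/\lambda_0$ about $y$. They are also $\lambda_0c$-separated.
\end{proof}

For $x\in X$ write $\tau_n=\sum_{j<n}\tau(x_j)$ and $D_n=D_x(c_n)$. By \eqref{2.3}, $D_n=e^{\tau_n}$. This sequence increases strictly, so the convergents are distinct. Since $\lambda(c_n,c_{n+1})=q(g(x_n))$, we have
\begin{equation}\label{2.6}
d_x(c_n,c_{n+1})\leqslant\Lambda\sqrt{D_nD_{n+1}} .
\end{equation}
For $y\neq x$ not a cusp, \eqref{2.3} shows that
\begin{equation}\label{2.7}
d_x(c_n,y)=\frac{D_n}{d(x_n,\gamma_ny)} .
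\end{equation}
We put
\begin{equation}\label{2.8}
\sigma_n(x,y)=\log\frac{d_x(c_n,y)^2}{D_n}=\tau_n-2\log d(x_n,\gamma_ny).
\end{equation}
By \eqref{2.1}, $\sigma_{n+1}-\sigma_n=\tau^*\circ\TT^n$.

\begin{lem}\label{Lemma2}
As $n\to\infty$, one has $Q_n\to\infty$ and $\sigma_n(x,y)-2\log Q_n\to0$.
\end{lem}

\begin{proof}
By \eqref{2.4}, $d_x(c_n,\infty)=Q_n\sqrt{D_n}$. The $c_n$ are distinct and $D_n\geqslant1$, so Lemma \ref{Lemma1} gives $Q_n\to\infty$. Then $d_x(c_n,\infty)\to\infty$, and hence $d_x(c_n,y)/d_x(c_n,\infty)\to1$.
\end{proof}

\section{Successive convergents near indifferent points}

Constants in this section depend only on the algorithm. The set
\[
\FF=\{g(x):x\in X,\ \tau(x)\leqslant1\}
\]
is finite. Indeed, $g(x)$ maps the vector $(x,\infty,0)$ to $(Tx,g(x)\infty,\tau(x))$. Since $X$ is bounded and $d(Tx,g(x)\infty)\geqslant1/\Lambda$ by \eqref{2.1}, both vectors stay in a compact set when $\tau(x)\leqslant1$.

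\subsection{Words with derivative one}

For a word $\mathbf w=(g_1,\ldots,g_L)$ in the alphabet $\FF$, put $w_0=\mathrm{id}$, $w_j=g_j\cdots g_1$, and
\[
Z(\mathbf w)=\{\xi\in\NN:|w_j'(\xi)|=1\ \mbox{\rm for}\ 1\leqslant j\leqslant L\}.
\]
This is a real algebraic set, and it is compact because $g_1\notin\Gamma_\infty$. We call $\mathbf w$ \emph{reduced} if $w_0,\ldots,w_L$ are distinct.

\begin{lem}\label{Lemma3}
There is $L\geqslant1$ such that $Z(\mathbf w)$ is a finite set of cusps for every reduced word $\mathbf w$ of length $L$.
\end{lem}

\begin{proof}
Call a reduced word \emph{bad} if $Z(\mathbf w)$ contains a point which is not a cusp. A countable real algebraic set is finite, so it suffices to bound the length of bad words. By the chain rule, every subword of a bad word is bad.

Suppose there are arbitrarily long bad words. The infinite words with only bad prefixes then form a nonempty compact shift-invariant set, which contains a recurrent word $(g_1,g_2,\ldots)$. The algebraic sets $Z(g_1,\ldots,g_j)$ decrease, so they are equal to a fixed set $Z$ for all $j\geqslant\ell$, say. This set contains a point $\xi$ which is not a cusp. For infinitely many $m$ we have $(g_{m+1},\ldots,g_{m+\ell})=(g_1,\ldots,g_\ell)$. For these $m$,
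\[
w_mZ\subset Z\qquad\mbox{\rm and}\qquad|w_m'|=1\ \mbox{\rm on}\ Z .
\]

If $Z$ contains a second point $\eta$, then $d(w_m\xi,w_m\eta)=d(\xi,\eta)$ by \eqref{2.1}. The vectors $w_m(\xi,\eta,0)=(w_m\xi,w_m\eta,0)$ thus lie in a compact set. This is impossible, as the $w_m$ are distinct.

Hence $Z=\{\xi\}$, and the group of those $\gamma\in\Gamma$ that fix $\xi$ with $|\gamma'(\xi)|=1$ is infinite. By Selberg's lemma $\Gamma$ is virtually torsion free, so this group has an element of infinite order. That element is neither elliptic nor loxodromic. It is therefore parabolic and $\xi$ is a cusp, a contradiction.
\end{proof}

\begin{lem}\label{Lemma4}
There is $C_0\geqslant\lambda_0$ such that for every $A\geqslant1$ one can find $\varepsilon\in(0,1)$ with the following property. If $x\in X$ and $\tau_L(x)\leqslant\varepsilon$, then some cusp $b$ satisfies
\[
\lambda(b,c_j)\leqslant C_0,\qquad D_x(b)\geqslant AD_j\qquad(0\leqslant j\leqslant L).
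\]
\end{lem}

\begin{proof}
By Lemma \ref{Lemma3} we can choose $C_0\geqslant\lambda_0$ so that $\delta(\xi)^{-1/2}\leqslant C_0$ whenever $\xi\in Z(\mathbf w)$ and $\mathbf w$ is reduced of length $L$. For such $\xi$,
\[
\lambda(\xi,w_j^{-1}\infty)=\delta(w_j\xi)^{-1/2}=\delta(\xi)^{-1/2}\leqslant C_0 .
\]
Suppose that the conclusion fails at points $x^{(i)}$ with $\tau_L(x^{(i)})\to0$. Their first $L$ digits form reduced words in $\FF$. Passing to a subsequence, we may assume that this word is always $\mathbf w$ and that $x^{(i)}\to\xi\in\NN$. The functions $1/|w_j'|$ are continuous on $\NN$, so $\xi\in Z(\mathbf w)$. But $D_{x^{(i)}}(\xi)\to\infty$, while $D_j\leqslant e$ for $j\leqslant L$. Thus $b=\xi$ satisfies the conclusion for large $i$.
\end{proof}

\subsection{The distortion bound}

\begin{prop}\label{Prop3}
For every $x\in X$ one has $\tau_n(x)\to\infty$. Moreover, there are $c>0$ and a finite set of cusps $\Xi\subset\NN$ such that, with $\Delta(x)=\min\{1,d(x,\Xi)\}$,
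\begin{equation}\label{3.1}
d(x_n,\gamma_ny)\geqslant c\,\Delta(x_n)
\end{equation}
for all $n\geqslant0$, all $x\in X$, and all non-cusps $y$ with $d(x,y)\geqslant1$.
\end{prop}

\begin{proof}
Take $A=(4C_0/\lambda_0)^2$ and the corresponding $\varepsilon$ from Lemma \ref{Lemma4}. Fix $x$ and write $D=D_x$. A block of indices $[jL,(j+1)L]$ will be called \emph{slow} if $D_{(j+1)L}\leqslant e^\varepsilon D_{jL}$, and \emph{fast} otherwise. Applying Lemma \ref{Lemma4} to $x_{jL}$ and using \eqref{2.3}, we attach to every slow block a cusp $b$ with
\begin{equation}\label{3.2}
\lambda(b,c_m)\leqslant C_0,\qquad D(b)\geqslant AD_m
\end{equation}
for all $m$ in the block.

Suppose that $(b,m)$ and $(b',m')$ satisfy \eqref{3.2}, with $b\neq b'$ and $m\leqslant m'$. Then
\[
d_x(b,c_m)\leqslant C_0\sqrt{D(b)D_{m'}}\leqslant\tfrac14\lambda_0\sqrt{D(b)D(b')},
\]
so \eqref{2.4} and the triangle inequality give
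\begin{equation}\label{3.3}
\tfrac34\lambda_0\sqrt{D(b)D(b')}\leqslant d_x(c_m,c_{m'})+C_0\sqrt{D_{m'}D(b')} .
\end{equation}
If $m=m'$, the right side is at most $\frac14\lambda_0\sqrt{D(b)D(b')}$, which is absurd. Adjacent slow blocks share an index, and therefore have the same cusp.

A maximal union of consecutive slow blocks will be called a \emph{run}. Along a run with cusp $b$ we have $d_x(c_m,b)\leqslant C_0\sqrt{D(b)}\sqrt{D_m}$, so each run is finite by Lemma \ref{Lemma1}. Hence there are infinitely many fast blocks, and $\tau_n\to\infty$.

Now fix $n$. The values of $D_m$ at the ends of successive fast blocks grow at least by the factor $e^\varepsilon$. By \eqref{2.6}, the steps from $c_m$ to $c_{m+1}$ with $m<n$ that lie in fast blocks have total $d_x$-length at most
\begin{equation}\label{3.4}
C_1D_n,\qquad C_1=\Lambda L\big(1+(1-e^{-\varepsilon})^{-1}\big).
\end{equation}
Let $[f_j,l_j]$, $1\leqslant j\leqslant p$, be the runs that begin before $n$, in their natural order and truncated to $[0,n]$. Let $b_j$ be their cusps, and put $B=\max\{D_n,D(b_p)\}$, with $B=D_n$ if $p=0$.

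If $b_j\neq b_{j+1}$, we apply \eqref{3.3} with $m=l_j$ and $m'=f_{j+1}$. By \eqref{3.4} and \eqref{3.2},
\[
d_x(c_m,c_{m'})\leqslant C_1D_{m'}\leqslant C_1\sqrt{D_{m'}D(b_{j+1})},
\]
and we obtain $D(b_j)\ll D_{m'}\leqslant D_n$. Consequently $D(b_j)\ll B$ for all $j$, with a constant independent of $j$. The displacement along the $j$th run is then
\[
d_x(c_{f_j},c_{l_j})\leqslant2C_0\sqrt{D_{l_j}D(b_j)}\ll\sqrt{D_{l_j}B}.
\]
Two runs are separated by a fast block, so $D_{l_{j+1}}>e^\varepsilon D_{l_j}$. We sum over the runs, add \eqref{3.4}, and use $d_x(c_0,y)=1/d(x,y)\leqslant1$. This gives $d_x(c_n,y)\ll\sqrt{D_nB}$, or by \eqref{2.7}
\begin{equation}\label{3.5}
d(x_n,\gamma_ny)\gg\sqrt{D_n/B}.
\end{equation}

If $B=D_n$ we are done. Otherwise $B=D(b_p)>D_n$, and
\[
d_x(c_n,b_p)\leqslant C_1D_n+C_0\sqrt{D_{l_p}B}\leqslant(C_0+C_1)\sqrt{D_nB}.
\]
The cusp $\xi=\gamma_nb_p$ thus lies in $\NN$ and has $\delta(\xi)\geqslant(C_0+C_1)^{-2}$. By \eqref{2.3},
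\[
\frac{\delta(\xi)}{d(x_n,\xi)^2}=\frac B{D_n}>1,
\]
so $d(x_n,\xi)\leqslant1/\lambda_0$. These two bounds confine $\xi$ to a finite set $\Xi$ depending only on the algorithm. Finally $\sqrt{D_n/B}\geqslant\lambda_0\,d(x_n,\xi)$, and \eqref{3.5} gives \eqref{3.1}.
\end{proof}

\section{The natural extension}

Let $S_0$ be the set of $(x,y)\in X\times\NN$ such that $y$ is not a cusp and $d(x,y)\geqslant1$. Define
\[
S=\bigcup_{n\geqslant0}\TT^nS_0,\qquad Y=\{(x,y,-u):(x,y)\in S,\ 0\leqslant u<\tau(x)\}.
\]
These sets are Borel, since $\TT$ is given by countably many homeomorphisms on Borel pieces. As $\tau_n\to\infty$, the formula
\[
\varphi_t(x,y,-u)=\gamma_n(x,y,-u-t),\qquad\tau_n\leqslant u+t<\tau_{n+1},
\]
defines a semiflow on $Y$, and $\pi\circ\varphi_t=G_t\circ\pi$. It need not be injective.

\subsection{Finiteness of the fibres}

We first restate \eqref{3.1}. Suppose that $x,y$ are not cusps, $\gamma\in\Gamma$, $(\gamma x,\gamma y)\in S$, and $a=\gamma^{-1}\infty$. Then there is a cusp $b$ with
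\begin{equation}\label{4.1}
\max\{d_x(a,y),d_x(b,y)\}\leqslant C_2\sqrt{D_x(a)D_x(b)},
\end{equation}
where $C_2$ depends only on the algorithm. To see this, note that \eqref{2.3} and \eqref{3.1} give $d_x(a,y)\leqslant D_x(a)/(c\Delta(\gamma x))$. If $\Delta(\gamma x)=1$, take $b=a$. If $\Delta(\gamma x)=d(\gamma x,\xi)$ with $\xi\in\Xi$, take $b=\gamma^{-1}\xi$, and use
\[
\frac{D_x(b)}{D_x(a)}=\frac{\delta(\xi)}{\Delta(\gamma x)^2},\qquad\lambda(a,b)=\delta(\xi)^{-1/2}.
\]

\begin{lem}\label{Lemma5}
For every $z\in M$ the set $F(z)=Y\cap\pi^{-1}z$ is finite.
\end{lem}

\begin{proof}
We may assume that $z=\pi(x,y,s)$, where $x$ and $y$ are not cusps. Put $H=e^{-s}$. Let $\gamma(x,y,s)\in Y$, and consider the cusps $a=\gamma^{-1}\infty$ and $a^+=(g(\gamma x)\gamma)^{-1}\infty$. By the definition of $Y$,
\[
D_x(a)\leqslant H<D_x(a^+),\qquad\lambda(a,a^+)\leqslant\Lambda .
\]
The cusp $b$ in \eqref{4.1} satisfies $d_x(b,y)\leqslant C_2\sqrt{HD_x(b)}$. By Lemma \ref{Lemma1}, $D_x(b)$ is bounded independently of $\gamma$. Hence, with $C$ independent of $\gamma$,
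\begin{equation}\label{4.2}
d_x(a,y)\leqslant C\sqrt{D_x(a)},\qquad
d_x(a^+,y)\leqslant\Big(C+\Lambda\sqrt{D_x(a^+)}\Big)\sqrt{D_x(a)} .
\end{equation}
The second bound is at most $(C+\Lambda\sqrt H)\sqrt{D_x(a^+)}$, so Lemma \ref{Lemma1} leaves finitely many choices for $a^+$. None of them equals $y$, and so \eqref{4.2} bounds $D_x(a)$ from below. Lemma \ref{Lemma1} now leaves finitely many choices for $a$. Each of them determines the coset $\Gamma_\infty\gamma$, and only finitely many elements of that coset send $x$ into the bounded set $X$.
\end{proof}

\subsection{The attractor}

As $t$ grows, the finite sets $\varphi_tF(G_{-t}z)\subset F(z)$ decrease. They are therefore equal, for large $t$, to a set $F_\infty(z)$, and
\[
\varphi_tF_\infty(z)=F_\infty(G_tz),\qquad t\geqslant0 .
\]
The Borel function $\#F_\infty$ does not increase along the flow. Since $G_1$ is ergodic and preserves a finite measure, this function is almost everywhere equal to a constant $k$. The set $\pi(Y)$ has positive measure and is forward invariant, hence conull. For almost every $z$ all the sets $F(G_{-n}z)$ are thus nonempty, and so $k\geqslant1$.

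Let $M_0$ be the set of $z$ with $\#F_\infty(G_tz)=k$ for all real $t$. By monotonicity it is enough to test integer $t$, so $M_0$ is conull. Put
\[
Y_\infty=\bigcup_{z\in M_0}F_\infty(z).
\]
On $Y_\infty$ the maps $\varphi_t$ are bijections between fibres. They extend to a flow, which preserves $\mm$ by \eqref{2.2}, and $\mm(Y_\infty)=kV$. The only preimage of $(x,y,-u)\in Y$ under $\varphi_u$ is $(x,y,0)$. It follows that $Y_\infty$ is the region under the roof $\tau$ over
\[
\Omega=\{(x,y):(x,y,0)\in Y_\infty\},
\]
and that $\TT$ is a bijection of $\Omega$. Being given piecewise by elements of $\Gamma$, it preserves $\nu$.

\begin{lem}\label{Lemma6}
For almost every $(x,y)\in S$ one has $\TT^n(x,y)\in\Omega$ for all large $n$.
\end{lem}

\begin{proof}
The sets $E_t=\{z:\varphi_tF(z)=F_\infty(G_tz)\}$ increase with $t$. The sets $G_tE_t=\{z:\varphi_tF(G_{-t}z)=F_\infty(z)\}$ have the same measure and increase to $M$. Hence $\bigcup_tE_t$ is conull, and almost every point of $Y$ enters $Y_\infty$.
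\end{proof}

An invariant subset of $Y_\infty$ meets almost all fibres in the same number of points. So $Y_\infty$ splits, up to a null set, into finitely many ergodic sets $Y_1,\ldots,Y_h$, with $k_1,\ldots,k_h$ points per fibre. We take for $\Omega_i$ the base of $Y_i$, and discard invariant null sets as needed. Then $\int_{\Omega_i}\tau\,d\nu=\mm(Y_i)=k_iV$.

The passage from weak mixing to mixing in the next proof is an easy case of a theorem of Rudolph \cite{Rud}.

\begin{lem}\label{Lemma7}
The flow $\varphi_t$ is mixing on each $Y_i$.
\end{lem}

\begin{proof}
Let $f\circ\varphi_t=e^{\mathrm i\theta t}f$ with $|f|=1$. The product of the values of $f$ over a fibre is an eigenfunction of $G_t$ with frequency $k_i\theta$. Hence $\theta=0$, and $\varphi_t$ is weakly mixing.

Let $\mm_i$ be the normalized restriction of $\mm$ to $Y_i$. Every sequence of times tending to infinity has a subsequence along which $\mm_i(E\cap\varphi_{-t}E')$ tends to $J(E\times E')$ for all measurable $E,E'$, where $J$ is a $\varphi_t\times\varphi_t$-invariant probability measure. Since $G_t$ is mixing, $J$ projects to the normalized product measure on $M\times M$. By \eqref{2.2}, an $\mm_i\times\mm_i$-null set has a null projection, so $J$ is absolutely continuous with respect to $\mm_i\times\mm_i$. Its density is invariant, hence constant by weak mixing.
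\end{proof}

This proves Theorem \ref{Thm1}(i).

\subsection{The ergodic components}

For $w=(x,y)\in\Omega$ we extend $\gamma_n$, $c_n$, $D_n$, $\tau_n$, and $\sigma_n$ to negative $n$ along the orbit $(\TT^nw)_{n\in\Z}$. Since the flow exists for all negative times, $D_n\to0$ as $n\to-\infty$.

\begin{lem}\label{Lemma8}
For $w=(x,y)\in\Omega$ one has $\sigma_n(w)\to-\infty$ and $c_n\to y$ as $n\to-\infty$.
\end{lem}

\begin{proof}
Let $b_n$ be the cusp given by \eqref{4.1} for $a=c_n$. Suppose that $D_x(b_n)$ is bounded below along a sequence $n\to-\infty$. By Lemma \ref{Lemma1}, one cusp $b$ occurs infinitely often in this sequence. Then \eqref{4.1} gives $y=b$, which is impossible. Thus $D_x(b_n)\to0$. Both claims follow from $d_x(c_n,y)^2/D_n\leqslant C_2^2D_x(b_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}{\rm(ii)} and {\rm(iii)}]
Call $(x,y)\in S$ \emph{$i$-generic} if the time averages of $f(\varphi_t(x,y,0))$ tend to $\int f\,d\mm_i$ for every continuous $f$ of compact support in $\{(x,y,s)\in\NN^2\times\R:x\neq y\}$. By the ergodic theorem, almost every point of $\Omega_i$ is $i$-generic.

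Two points $(x,y)$ and $(x,y')$ of $S$ are moved by the same elements $\gamma_n$, and
\begin{equation}\label{4.3}
d_{x_n}(\gamma_ny,\gamma_ny')=e^{-\tau_n}d_x(y,y')\longrightarrow0 .
\end{equation}
By \eqref{2.5}, $f(\varphi_t(x,y,0))-f(\varphi_t(x,y',0))\to0$. Being $i$-generic is therefore a property of $x$ alone. Let $X_i$ be the set of such $x$. These sets are disjoint and $T$-invariant, and $\Omega_i\subset X_i\times\NN$ up to a null set. Preimages of null sets under $\TT$ are null. By Lemma \ref{Lemma6}, almost every point of $S$ thus enters some $\Omega_i$ at an $i$-generic point. So the $X_i$ cover almost all of $X$, and (ii) holds.

The map $\TT$ is ergodic on $\Omega_i$ because the flow is ergodic on $Y_i$. It is conservative, because $\tau$ is integrable while $\sum_n\tau\circ\TT^n=\infty$. The invariant measure $\mu_i$ inherits both properties. By \eqref{3.1},
\begin{equation}\label{4.4}
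\frac{d\mu_i}{dx}\leqslant\int_{d(x,y)\geqslant c\Delta(x)}\frac{dy}{d(x,y)^{2\kappa}}\ll\Delta(x)^{-\kappa},
\end{equation}
so $\mu_i$ is $\sigma$-finite. By Lemma \ref{Lemma8}, the sequence $(x_n)_{n\leqslant0}$ determines $y$. Hence $(\Omega_i,\nu,\TT)$ is the natural extension.

Finally, let $T^{-1}E=E$. Then $(E\times\NN)\cap\Omega_i$ is null or conull in $\Omega_i$. By (ii), $E\cap X_i$ is accordingly null or conull in $X_i$.
\end{proof}

\section{The limiting joint distribution}

We now prove Theorem \ref{Thm2}. For $(x,y)\in S_0$ and large $t$, let $n(t)$ be the least $n\geqslant0$ with $\sigma_n(x,y)>t$, and put
\[
\Theta(t)=\Big(\big(\TT^{n(t)+j}(x,y)\big)_{|j|\leqslant K},\ \sigma_{n(t)}(x,y)-t\Big).
\]
We denote by $\mathcal L$ the law of the right side of \eqref{1.2}.

\begin{lem}\label{Lemma9}
Let $(x,y,U)$ have an absolutely continuous law on $S_0\times\R$, with $U$ bounded and $x$ distributed according to $P$. For every bounded Borel function $f$,
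\[
\lim_{t\to\infty}\mathbb E\,f\big(\Theta(t+U)\big)=\int f\,d\mathcal L .
\]
\end{lem}

\begin{proof}
The map $(w,s)\mapsto(\TT w,s+\tau(w))$ is an $\mm$-preserving bijection of $\Omega_i\times\R$, with fundamental domain $Y_i$. For $w=(x,y)$ use the coordinate $\sigma=s-2\log d(x,y)$. Then $d\mm=d\nu\,d\sigma$, and the map increases $\sigma$ by $\tau^*(w)$. By Lemmas \ref{Lemma2} and \ref{Lemma8}, along each orbit $\sigma$ tends to $+\infty$ in the future and to $-\infty$ in the past. Each orbit therefore has a first point with $\sigma>0$. These points form a second fundamental domain,
\[
W_i=\{(w,\sigma):w\in\Omega_i,\ 0<\sigma\leqslant\rho(w)\}.
\]
The bijection $Y_i\to W_i$ along orbits preserves $\mm$. In particular $\mm(W_i)=k_iV$, and \eqref{1.3} is a probability measure. If $v\in Y_i$ corresponds to $(w,\sigma)\in W_i$, set $\Theta_\infty(v)=((\TT^jw)_{|j|\leqslant K},\sigma)$.

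Write $v_t=\varphi_{t+U}(x,y,0)$. Almost surely $\TT^m(x,y)\in\Omega$ for some $m$. From the index $m$ on, the orbit of $(x,y)$ coincides with a two-sided orbit in $\Omega$. Before that index, the coordinate $\sigma$ is bounded above on both orbits. Hence $\Theta(t+U)=\Theta_\infty(v_t)$ for all large $t$.

Fix a large $t_0$. On the event $\{v_{t_0}\in Y_i\}$, the law of $v_{t_0}$ has a density with respect to $\mm$. Lemma \ref{Lemma7} gives
\[
\mathbb E\big[f(\Theta(t+U))\,\mathbf 1_{\{v_{t_0}\in Y_i\}}\big]\longrightarrow
\mathbb P(v_{t_0}\in Y_i)\int f\circ\Theta_\infty\,d\mm_i .
\]
By Theorem \ref{Thm1}(ii), $\mathbb P(v_{t_0}\in Y_i)\to P(X_i)$ as $t_0\to\infty$. It remains to sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $t=2\log R$ and $\varepsilon>0$. Independently of $x$, choose $y$ uniformly in a ball at distance at least $1$ from $X$, and $U$ uniformly in $[-2\varepsilon,-\varepsilon]$. Put $n=n(t+U)$. Then $n\to\infty$ almost surely as $R\to\infty$.

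Suppose that the last coordinate of $\Theta(t+U)$ exceeds $3\varepsilon$. Then $\sigma_n>t+\varepsilon$, while $\sigma_m\leqslant t-\varepsilon$ for all $m<n$. By Lemma \ref{Lemma2}, once $R$ is large in terms of $x$ and $y$, this forces $n_R=n$ and
\[
\big|2\log(Q_{n_R}/R)-(\sigma_n-t-U)\big|\leqslant3\varepsilon .
\]
By Lemma \ref{Lemma9}, the distances $d(x_{n+j},\gamma_{n+j}y)$, $|j|\leqslant K$, are bounded in probability. So \eqref{4.3} with $y'=\infty$ and \eqref{2.5} show that $d(\gamma_{n+j}y,y_{n+j})\to0$ in probability.

Thus, outside an event of probability $\mathcal L(\sigma\leqslant3\varepsilon)+o(1)$, the left side of \eqref{1.2} has the same $x$-coordinates as $\Theta(t+U)$, and each of its other coordinates differs by at most $3\varepsilon$.

Let $f$ be a test function as in the theorem. Let $\omega_\varepsilon(\theta)$ be the supremum of $|f(\theta')-f(\theta)|$ over all such perturbations $\theta'$ of $\theta$. This is a bounded Borel function, and it tends to zero pointwise with $\varepsilon$. We apply Lemma \ref{Lemma9} to $f$ and to $\omega_\varepsilon$. The expectation of $f$ at the left side of \eqref{1.2} then differs from $\int f\,d\mathcal L$ by at most
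\[
\int\omega_\varepsilon\,d\mathcal L+2\|f\|_\infty\,\mathcal L(\sigma\leqslant3\varepsilon)+o(1).
\]
We let $R\to\infty$ and then $\varepsilon\to0$.
\end{proof}

The flipped map $T_D$ sends $x\in(0,1)\setminus\Q$ to $1-\{1/x\}$ if $x\in D$, and to $\{1/x\}$ otherwise. Write $T_D^n x=e_n(1/T_D^{n-1}x-a_n)$, and let $q_n=Q_{n+1}$ be the denominators in their usual numbering. Since $q_n/q_{n-1}=|y_n|$, we infer:

\begin{cor}
Let $D\subset[0,1]$ be any Borel set, let $x$ be uniformly distributed, and let $n$ be the first index with $q_n>R$. Then $q_{n-1}/R$, $R/q_n$, and the digits $(a_{n+j},e_{n+j})$, $|j|\leqslant K$, have a joint limiting distribution as $R\to\infty$.
\end{cor}

\begin{xrem}
For ECF the natural extension is $(0,1)\times\{|y|>1\}$ \cite{Sch}. Here $\int\tau\,d\nu=\pi^2/2$, so $k=3$. In the variables $x=T^n_Dx$, $v=q_{n-1}/q_n$, and $u=R/q_n$, with the sign given by $e_n$, the law \eqref{1.3} becomes
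\[
\frac{2}{3\zeta(2)}\,\frac{dx\,dv\,du}{u(1\pm xv)^2},\qquad0<x<1,\quad0<v<u<1,
\]
in agreement with \cite{BV}.

Several components can occur. If $D$ consists of those $x$ for which $x$ and $\{1/x\}$ lie on opposite sides of $1/2$, then $T_D$ preserves both $(0,1/2)$ and $(1/2,1)$.

The Gauss--Kuz'min theorem, unlike the renewal theorem, fails in our generality. The algorithm $x\mapsto-\operatorname{sgn}(x)\{1/|x|\}$ on $(-1,1)\setminus\Q$ changes the sign at every step, so the law of $x_n$ need not converge.
\end{xrem}

\section{The invariant measure in higher dimension}

It remains to prove Theorem \ref{Thm1}(iv). Let $\beta=1$ if $\NN$ is abelian and $\beta=2$ otherwise. The exponential coordinates $z_j$ on $\NN$ have weights $\beta_j\in\{1,\beta\}$ under dilations, and $\sum_j\beta_j=\kappa$. Since $\NN\neq\R$, we have $\kappa\geqslant\beta+1$.

Put $\mu=\sum_i\mu_i$. By \eqref{4.4}, its density is bounded away from $\Xi$. For $\xi\in\Xi$ consider the shells
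\[
A_r=\{x\in X:r\leqslant d(x,\xi)<2r\}.
\]

\begin{lem}\label{Lemma10}
For small $r$ one has $\mu(A_r)\ll r^{1/2}$.
\end{lem}

\begin{proof}
Let $\eta=r^{\beta+1/2}$. We estimate separately the parts of $A_r$ where $\tau<\eta$ and where $\tau\geqslant\eta$.

Let $x=\xi z\in A_r$ with $\tau(x)<\eta$. Then $\gamma=g(x)$ belongs to the finite set $\FF$, the point $z$ lies in a box $|z_j|\ll r^{\beta_j}$, and the polynomial
\[
\psi(z)=q(\gamma)^4\,d(\xi z,\gamma^{-1}\infty)^4-1
\]
satisfies $|\psi(z)|\leqslant2\eta$. For small $r$ this requires $\psi(0)=0$. The function $d(\cdot,\gamma^{-1}\infty)^4$ is homogeneous under the dilations centered at $\gamma^{-1}\infty$, so it has no critical point on a positive level. Hence $\partial_j\psi(0)\neq0$ for some $j$. Integrating first in $z_j$, we find that these $x$ have Lebesgue measure $\ll\eta\,r^{\kappa-\beta}$. By \eqref{4.4},
\[
\mu(A_r\cap\{\tau<\eta\})\ll\eta\,r^{-\beta}=r^{1/2}.
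\]

For the other part, consider
\[
E=\{(x,y,-u):(x,y)\in\Omega,\ x\in A_r,\ \tau(x)\geqslant\eta,\ 0\leqslant u<\eta\}\subset Y_\infty .
\]
The fibres of $Y_\infty$ have $k$ points, so \eqref{2.2} gives
\begin{equation}\label{6.1}
\eta\,\mu(A_r\cap\{\tau\geqslant\eta\})=\mm(E)\leqslant k\operatorname{vol}\pi(E).
\end{equation}
Fix an isometry $\iota$ of $\HH$ with $\iota\xi=\infty$. For $(x,y,s)\in E$, inequality \eqref{3.1} gives $d(x,y)\gg r$, and hence $d(y,\xi)\ll d(x,y)$. Therefore
\[
d(\iota x,\iota y)=\frac{d(x,y)}{q(\iota)^2\,d(x,\xi)\,d(y,\xi)}\gg\frac1r,\qquad
s+\log|\iota'(x)|=2\log\frac1r+O(1).
\]
Both conditions are preserved by the stabilizer of $\infty$ in $\iota\Gamma\iota^{-1}$, and this group can move $\iota x$ into a fixed compact set. Thus, for some $c'>0$,
\[
\operatorname{vol}\pi(E)\ll\int_{d(0,y)\geqslant c'/r}\frac{dy}{d(0,y)^{2\kappa}}\ll r^\kappa .
\]
Now \eqref{6.1} yields $\mu(A_r\cap\{\tau\geqslant\eta\})\ll r^{\kappa-\beta-1/2}\leqslant r^{1/2}$.
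\end{proof}

Summing over dyadic $r$, we see that $\mu$ is finite and that $\log\Delta$ is $\mu$-integrable. The function $\log d(x,y)$ is then $\nu$-integrable on $\Omega$. Indeed, its negative part is controlled by \eqref{3.1}, and its positive part is integrable on all of $X\times\NN$. By the ergodic theorem, for almost every $(x,y)\in\Omega_i$,
\[
\frac{\tau_n}{n}\longrightarrow\frac{k_iV}{\mu_i(X)},\qquad\frac{\log d(x_n,\gamma_ny)}{n}\longrightarrow0 .
\]
By Theorem \ref{Thm1}(ii), the same holds for almost every $(x,y)\in S_0$ with $x\in X_i$. Formula \eqref{2.8} and Lemma \ref{Lemma2} now give the stated limit of $n^{-1}\log Q_n$. This completes the proof of Theorem \ref{Thm1}.

\end{document}
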